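\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\WUH}{W_n(p_1,\ldots,p_d)}
\newcommand{\qn}{q_n(p_1,\ldots,p_d)}
\newcommand{\KH}{K^d_{p_1,\ldots,p_d}}
\newcommand{\QQ}{Q(a_1,\ldots,a_d,b_1,\ldots,b_d)}

\title{Short Proofs of Some Exact Hypergraph Saturation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How few edges can a $d$-uniform $d$-partite hypergraph with $n$ vertices per class have, if its missing edges can be inserted one by one, each completing a copy of $\KH$ in some orientation? Moshkovitz and Shapira found the exact answer by a reduction to a theorem of Alon, and Terekhov recently gave another proof using exterior algebra.

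We give a self-contained proof in which each of the two bounds takes one paragraph. For the lower bound, we attach a product of linear factors to each inserted edge. These polynomials are linearly independent, and their monomials are indexed by the non-edges of the extremal hypergraph. The same count proves the Two Families Theorem of Moshkovitz and Shapira, and with it the theorem of Alon.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Two Families Theorem of Bollob\'as~\cite{Bollobas65} is a basic tool of Extremal Combinatorics. It says that there can be at most $\binom{a+b}{b}$ pairs $(A_i,B_i)$, each consisting of an $a$-set and a disjoint $b$-set, such that $A_i$ meets $B_k$ whenever $i\neq k$. Moshkovitz and Shapira~\cite{MS} proved a multi-partite variant of this theorem and solved the saturation problem that goes with it. Our purpose in this paper is to give simpler proofs of both results, for all values of the parameters. The saturation result, which is their main theorem, is stated in Subsection~\ref{ssec:main}.

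The bound in their Two Families Theorem is the following quantity. We write $[n]=\{1,\ldots,n\}$, so that $[0]=\emptyset$, and the letter $\pi$ always stands for a permutation of $[d]$.

\begin{definition}\label{def:Q}
Given nonnegative integers $a_1,\ldots,a_d,b_1,\ldots,b_d$, let $U_1,\ldots,U_d$ be disjoint sets, where $U_j$ is a copy of $[\max_i a_i+b_j]$. Call $S\subseteq U_1\cup\cdots\cup U_d$ \emph{admissible} if, for some $\pi$ and all $j$, the set $S\cap U_j$ consists of $b_j$ elements of $[a_{\pi(j)}+b_j]$. The number of admissible sets is denoted $\QQ$.
\end{definition}

\begin{theo}[\textbf{Moshkovitz and Shapira~\cite{MS}}]\label{thm:families}
Let $A_1,\ldots,A_h,B_1,\ldots,B_h$ be subsets of a disjoint union $X_1\cup\cdots\cup X_d$, and let $a_1,\ldots,a_d,b_1,\ldots,b_d$ be nonnegative integers. Assume that:
\begin{enumerate}
\item $A_i$ and $B_i$ are disjoint for all $i$.
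\item $A_i$ meets $B_k$ whenever $i<k$.
\item $\size{B_i\cap X_j}\le b_j$ for all $i$ and $j$.
\item Each $i$ has a permutation $\pi$ such that $\size{A_i\cap X_j}\le a_{\pi(j)}$ for all $j$.
\end{enumerate}
Then
$$h\le \QQ\;,$$
and equality can be attained for all values of the parameters.
\end{theo}

The case $d=1$ is the skew Two Families Theorem of Lov\'asz~\cite{Lovasz}, Frankl~\cite{Frankl} and Kalai~\cite{Kalai}. If $\pi$ is always the identity then the sharp bound is $\prod_j\binom{a_j+b_j}{b_j}$. This was shown by Alon~\cite{Alon} using exterior algebra, and later by Blokhuis~\cite{Blokhuis} using resultants.

\subsection{Background on weak saturation}\label{ssec:background}

Weak saturation goes back to Bollob\'as~\cite{Bollobas68}. A spanning subhypergraph $G$ of a given host is \emph{weakly $H$-saturated} if the remaining edges of the host can be inserted in some order so that each of them, at the time of its insertion, lies in a copy of $H$. One asks for the least possible number of edges in $G$. When both $H$ and the host are cliques, the answer follows from the skew Two Families Theorem. In that case, as in many others, the construction is easy and the work lies in the lower bound.

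\subsection{The multi-partite problem}\label{ssec:main}

Let $\KH$ be the complete $d$-uniform $d$-partite hypergraph whose classes have sizes $p_1,\ldots,p_d$. From now on the host is $K^d_{n,\ldots,n}$, and $\WUH$ is the least number of edges in a weakly $\KH$-saturated subhypergraph of it. The problem is \emph{undirected}: the classes of $\KH$ may be assigned to the classes of the host in any order, and this order may change from step to step.

Alon~\cite{Alon} solved the directed problem, in which the order is prescribed, and hence the case $p_1=\cdots=p_d$. Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR} solved the case in which all the $p_i$ larger than $1$ are equal. The general answer is as follows.

\begin{definition}\label{def:q}
For $x\in[n]^d$, let $x_{(1)}\le\cdots\le x_{(d)}$ be the coordinates of $x$ in sorted order. Given $1\le p_1\le\cdots\le p_d\le n$, we put
$$\qn=\size{\{x\in[n]^d \,:\, x_{(i)}\ge p_i \text{ for all } i\}}\;.$$
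\end{definition}

\begin{theo}[\textbf{Moshkovitz and Shapira~\cite{MS}}]\label{thm:main}
If $1\le p_1\le\cdots\le p_d\le n$ then
$$\WUH=n^d-\qn\;.$$
\end{theo}

We know of two earlier approaches to the lower bound in the literature. Moshkovitz and Shapira join the given hypergraph to the complement of the extremal one, show that the result is weakly $K^d_{n+1,\ldots,n+1}$-saturated in $K^d_{2n,\ldots,2n}$, and invoke Alon's theorem. They prove Theorem~\ref{thm:families} by a similar reduction. Terekhov~\cite{Terekhov} obtains Theorem~\ref{thm:main} from a more general result on tensor products of cliques. His proof extends the method of Bulavka, Tancer and Tyomkyn~\cite{BTT}, which uses generic orthonormal bases and interior products in an exterior algebra.

\subsection{Proof overview}\label{ssec:overview}

Every step of a saturation process completes a box in the grid $[n]^d$. We take the product of the linear equations of the axis-parallel grid hyperplanes that miss this box. The product is nonzero at the current edge and zero at all later ones, so the products are linearly independent. Their number is therefore at most the number of monomials they involve, which is at most $\qn$. No auxiliary hypergraph, exterior algebra or general position argument is needed. The only fact we take for granted is that the span of $N$ vectors contains at most $N$ linearly independent vectors.

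The closest earlier argument is that of Blokhuis~\cite{Blokhuis}: our polynomials are his resultants, written in terms of the roots, and the proof of their independence is the standard triangular one. Moshkovitz and Shapira mention, without giving details, that their first proof combined Blokhuis's argument with a supply of extra polynomials that sharpens the dimension bound. What we add is the observation that there is nothing to sharpen if one counts only the monomials that can occur. The polynomials of all $d!$ orientations are written in the same monomial basis, so the overlaps between orientations are accounted for automatically. The two extremal constructions are those of~\cite{MS}, and we verify them in full. For other uses of polynomials in extremal bootstrap percolation, see~\cite{BBLN,HHQ}.

\paragraph*{Organization:}
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}, and Section~\ref{sec:families} that of Theorem~\ref{thm:families}. In Section~\ref{sec:conclude} we comment on the scope of the method.

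\section{Weak Saturation by Counting Monomials}\label{sec:main}

Label each class of the host by $[n]$, so that edges are points of $[n]^d$. The copies of $\KH$ are then precisely\footnote{Two vertices in the same class of a copy extend a common $(d-1)$-set to an edge, so they lie in the same class of the host. Two vertices in different classes of a copy share an edge, so they lie in different classes of the host.} the boxes $S_1\times\cdots\times S_d\subseteq[n]^d$ such that $\size{S_j}=p_{\pi(j)}$ for some $\pi$ and all $j$. Both bounds will be expressed in terms of the set
$$D=\bigcup_{\pi}\,\{x\in[n]^d \,:\, x_j\ge p_{\pi(j)}\text{ for all } j\}\;.$$
This is the set counted by $\qn$. Indeed, if $x_{(i)}\ge p_i$ for all $i$, then we may take $\pi(j)$ to be the position of $x_j$ in the sorted order, breaking ties arbitrarily. Conversely, if $x_j\ge p_{\pi(j)}$ for all $j$, then the $d-i+1$ coordinates with $\pi(j)\ge i$ are all at least $p_i$, and so $x_{(i)}\ge p_i$.

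For example, in the case of graphs with $p\le q$, the set $D$ is a union of two $(n-p+1)\times(n-q+1)$ rectangles that overlap in a square of side $n-q+1$. Thus $\size{D}=(n-p+1)^2-(q-p)^2$.

We first verify the construction.

\begin{lemma}\label{lemma:upper}
$\WUH\le n^d-\size{D}$.
\end{lemma}
\begin{proof}
Start from $[n]^d\setminus D$ and insert the points of $D$ in order of nondecreasing coordinate sum. When $x$ is inserted, choose $\pi$ with $x_j\ge p_{\pi(j)}$ for all $j$. The box $\prod_{j=1}^d\big([p_{\pi(j)}-1]\cup\{x_j\}\big)$ is a copy of $\KH$ containing $x$. Its other points have a smaller coordinate sum than $x$, so they are already present.
\end{proof}

We now come to the lower bound.

\begin{lemma}\label{lemma:lower}
$\WUH\ge n^d-\size{D}$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_h$ be the non-edges of a weakly $\KH$-saturated hypergraph, in their order of insertion. We must show that $h\le\size{D}$. Let $C_i=S_{i,1}\times\cdots\times S_{i,d}$ be a copy completed by $e_i$, so that $C_i$ contains $e_i$ but no $e_k$ with $k>i$. The real polynomial
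$$f_i(t_1,\ldots,t_d)=\prod_{j=1}^d\ \prod_{s\in[n]\setminus S_{i,j}}(t_j-s)$$
is nonzero at a point of $[n]^d$ exactly when that point lies in $C_i$. Hence $f_1,\ldots,f_h$ are linearly independent: if $c_k$ is the last nonzero coefficient in $\sum_i c_if_i$, then the value of this sum at $e_k$ is $c_kf_k(e_k)\neq0$. On the other hand, for each $i$ there is a $\pi$ such that $f_i$ has degree $n-p_{\pi(j)}$ in $t_j$ for all $j$. So every $f_i$ lies in the span of the $\size{D}$ monomials
$$t_1^{\,n-x_1}\cdots t_d^{\,n-x_d}\;,\qquad x\in D\;,$$
and therefore $h\le\size{D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lemma:upper} and~\ref{lemma:lower} with $\size{D}=\qn$.
\end{proof}

\section{Two Families by Counting Monomials}\label{sec:families}

An edge has one vertex in each class, which is why one variable per class was enough in Section~\ref{sec:main}. For Theorem~\ref{thm:families} we use $b_j$ variables for $X_j$, and we count monomials up to symmetry.

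\begin{proof}[Proof of the inequality in Theorem~\ref{thm:families}]
By adding to each $B_i$ new elements that lie in none of $A_1,\ldots,A_h$, we may assume that $\size{B_i\cap X_j}=b_j$ for all $i$ and $j$. Only finitely many elements are involved, and we regard them as distinct real numbers. For each $j$ take a block of variables $t_{j,1},\ldots,t_{j,b_j}$, and put
$$f_i=\prod_{j=1}^d\ \prod_{r=1}^{b_j}\ \prod_{s\in A_i\cap X_j}(t_{j,r}-s)\;.$$
Let $e_k$ be a point whose coordinates in block $j$ list the elements of $B_k\cap X_j$, for every $j$. Then $f_i(e_k)=0$ exactly when $A_i$ meets $B_k$. Thus $f_k(e_k)\neq0$, while $f_i(e_k)=0$ for $i<k$. As in Lemma~\ref{lemma:lower}, it follows that $f_1,\ldots,f_h$ are linearly independent.

Call a monomial $\prod_{j,r} t_{j,r}^{\,m_{j,r}}$ \emph{sorted} if $m_{j,1}\le\cdots\le m_{j,b_j}$ for all $j$. A linear combination of the $f_i$ is unchanged when the variables within a block are permuted, so it is determined by the coefficients of its sorted monomials. Hence $h$ is at most the number of sorted monomials that occur in at least one $f_i$. If a sorted monomial occurs in $f_i$, and $\pi$ is given by the fourth condition, then $0\le m_{j,r}\le a_{\pi(j)}$ for all $j$ and $r$. So for each $j$ the numbers
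$$m_{j,1}+1<m_{j,2}+2<\cdots<m_{j,b_j}+b_j$$
are $b_j$ elements of $[a_{\pi(j)}+b_j]$. Taking them as $S\cap U_j$ defines an admissible set $S$, from which the monomial can be recovered. We conclude that $h\le\QQ$.
\end{proof}

It remains to exhibit families for which equality holds.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:families}]
Take $X_j=U_j$, and order $U_1\cup\cdots\cup U_d$ first by class and then by label. List the admissible sets as $B_1,\ldots,B_h$ in increasing lexicographic order of their indicator vectors. For each $i$ choose a permutation $\pi_i$ witnessing that $B_i$ is admissible, and let $A_i\cap U_j$ consist of the $a_{\pi_i(j)}$ elements of $[a_{\pi_i(j)}+b_j]\subseteq U_j$ that are not in $B_i$. The first, third and fourth conditions hold by construction.

For the second condition, let $i<k$. The first element $u$ on which $B_i$ and $B_k$ differ lies in $B_k\setminus B_i$; say $u\in U_j$. Since $B_i$ and $B_k$ have equally many elements in $U_j$, some $v\in U_j$ lies in $B_i\setminus B_k$. Then $u<v\le a_{\pi_i(j)}+b_j$, and so $u\in A_i\cap B_k$.
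\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclude}

\paragraph*{Arbitrary lists of shapes:}
Lemmas~\ref{lemma:upper} and~\ref{lemma:lower} make no use of the fact that the allowed shapes are permutations of one another, or that the classes of the host are of equal size. Suppose that the host is $[n_1]\times\cdots\times[n_d]$, and that each step must complete a box whose vector of side lengths belongs to a given set $R$ of positive integer vectors. Let $D$ be the set of points $x$ of the host with $x\ge r$ coordinatewise for some $r\in R$. The same two proofs, with the monomials $\prod_j t_j^{\,n_j-x_j}$, show that the least number of initial edges is $n_1\cdots n_d-\size{D}$. This recovers the case of \cite[Theorem~1.3]{Terekhov} in which edges have one vertex in each class.

Likewise, the vectors $(a_{\pi(1)},\ldots,a_{\pi(d)})$ in Section~\ref{sec:families} may be replaced by any finite list of nonnegative integer vectors. A list of length one gives Alon's bound $\prod_j\binom{a_j+b_j}{b_j}$, and in that case the argument is essentially the one in~\cite{Blokhuis}.

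\paragraph*{Permuting both families:}
Moshkovitz and Shapira asked what happens to Theorem~\ref{thm:families} if the bounds $b_j$ may be permuted as well. Our proof gives every $B_i$ the same number of variables in block $j$, and it does not settle this question.

\paragraph*{A combinatorial proof:}
Like its predecessors, the proof of Lemma~\ref{lemma:lower} rests on a dimension count. It would be interesting to prove the lemma with no linear algebra at all, for instance by a combinatorial injection from the steps of a saturation process into $D$.

\end{document}
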